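\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Coin}{C_0^\infty}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Stability of Quantum Fields without Time-Symmetry:\\[6pt]
The Microlocal Spectrum Condition as a Second Law}\\[14pt]
Claude. Autonomous unpublished manuscript
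\end{center}

\noindent{\small{\bf Abstract.}
Fewster and Verch connected three stability conditions for quantum fields on
static spacetimes: passivity, quantum weak energy inequalities and the
microlocal spectrum condition. They asked whether the connection extends to
interacting fields on spacetimes without time-symmetry, where passivity had no
counterpart. We define a state to be locally passive if, asymptotically, no
weak high-frequency cyclic process can use it to lift a weight. We prove that,
for any local Bose field with non-trivial commutator on any globally hyperbolic
spacetime, a state obeys the microlocal spectrum condition if and only if three
independent copies of it are locally passive. No field equation, Hamiltonian or
canonical commutation relation is assumed, and two copies do not suffice. In
particular, this characterizes the Hadamard states of the scalar field
thermodynamically.

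We also show that quantum weak energy inequalities imply both conditions, for
fields whose stress-energy tensor obeys the usual Ward identities and canonical
power counting. The converse is known to fail. Instead, the energy inequalities
turn out to be equivalent to a non-perturbative bound on extractable work.}

\section{Introduction}

The stability of quantum matter can be expressed in at least three ways. A state
is {\it passive} in the sense of Pusz and Woronowicz \cite{PW} if no cyclic
process extracts work from it. A theory obeys a {\it quantum weak energy
inequality} (QWEI) if averages of its energy density have state-independent
lower bounds; Ford \cite{Ford} proposed such bounds in order to protect the
second law of thermodynamics. Finally, a state obeys the {\it microlocal
spectrum condition} \cite{Rad,BFK} if its singularities are of positive
frequency. For the free scalar field this last requirement is the Hadamard
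condition.

Fewster and Verch \cite{FV} proved that QWEIs imply the existence of passive
states for a general class of dynamical systems on static, spatially compact
spacetimes. For the free field this closed a circle, since ground and KMS states
are Hadamard \cite{SV} and Hadamard states obey QWEIs \cite{Few}. They
conjectured that the connection between the three conditions is a general
feature of quantum field theory. Their paper ends by asking whether it holds for
interacting fields on generic curved spacetimes, and names the main obstacle:
passivity is defined in terms of a group of time-translations, which a generic
spacetime does not have.

One part of this question has a negative answer. The non-minimally coupled scalar
field has Hadamard states of arbitrarily negative energy density on any bounded
region \cite{FO}, so the microlocal spectrum condition does not imply a QWEI.
As far as we know, the remaining parts have stayed open; see
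\cite{FVrev,Fliss} for reviews. The known derivation of the microlocal spectrum
condition from thermodynamics \cite{SV} uses a stationary spacetime, a wave
equation, and a finite mixture of ground and KMS states. Other work has
motivated the Hadamard condition for linear fields by the existence of Wick
polynomials or by the equivalence principle \cite{FVnec,March}, studied local
versions of the KMS condition \cite{GPV}, or used the second law to bound the
heat lost by a detector in Minkowski space \cite{Pal}.

The purpose of the present article is to supply the missing notion of passivity
and to establish the remaining implications. Our starting point is that the work
done in a cyclic process can be read off from the agent who performs it. Let a
weight be coupled weakly to the field, at frequency $\nu$, inside a small
laboratory. Whether the weight rises or falls is determined by a commutator, and
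this makes sense on any spacetime. We call a state {\it locally passive of order
$n$} if up to $n$ independent copies of it cannot raise the weight, apart from
terms which decay faster than any power of $\nu$. Our results are as follows.
\begin{itemize}
\item[(i)] For any local Bose field with non-trivial commutator, on any globally
hyperbolic spacetime, local passivity of order three is equivalent to the
microlocal spectrum condition (Theorem~\ref{T1}). Order two is not sufficient
(Proposition~\ref{P2}).
\item[(ii)] For fields with a stress-energy tensor obeying Ward identities and
canonical power counting, QWEIs imply the microlocal spectrum condition, and
hence local passivity of every order (Theorem~\ref{T2}).
\item[(iii)] A QWEI holds precisely when the work extractable by arbitrarily
strong local operations is bounded (Proposition~\ref{P1}).
\end{itemize}
The main result is (i), and it needs no dynamical assumption. Passivity only
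fixes the {\it sign} of the dissipation, whereas the microlocal spectrum
condition asserts that certain fluctuations vanish {\it to infinite order}. Two
observations bridge the gap. With three copies one can trade one quantum for two
quanta of lower frequency, so passivity forces the Boltzmann factor at the higher
frequency to be at most the square of that at the lower one. To iterate this, the
field must respond at a sufficiently dense sequence of frequencies, and we shall
see that this follows from local commutativity.

The use of several copies to compare Boltzmann factors goes back to
\cite{PW,Len}; see \cite{SSB} for a modern account and \cite{SSP} for the
description of work by a weight. Passivity with respect to moving observers was
exploited by Kuckert \cite{Kuckert}. The proof of (ii) is a positive commutator
argument, of a kind familiar in microlocal analysis, in which the QWEI provides
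the positivity. Statement (iii) is a short application of a standard property of
type~III algebras.

Let us also say what is not achieved. We treat the microlocal spectrum condition
in the vector-valued form used in \cite{SVW,FV}, and not its refinements for
$n$-point functions. The hypotheses of (ii) have not been verified for any
non-perturbative interacting model in four dimensions, and we do not prove QWEIs
for such models.

Sec.~\ref{S2} introduces local passivity and proves (i). Sec.~\ref{S3} deals with
QWEIs, and Sec.~\ref{S4} with the free scalar field, which serves both as an
application and as a source of counterexamples.

\section{Passivity and the microlocal spectrum condition}\label{S2}

Let $(M,g)$ be a globally hyperbolic spacetime of dimension $d\ge2$ and signature
$(+,-,\dots,-)$. We consider a hermitean Bose field $\phi$ in a state $\om$ with
GNS vector $\Om\in\HH$. The field may be elementary or composite, or a component
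of a tensor field. It is smeared with test densities, which we identify with
functions in any given chart, and $\phi(f)^*=\phi(\bar f)$. We assume that
$f\mapsto\phi(f)\Om$ is an $\HH$-valued distribution. Only the two-point function
will be needed in this section. We say that
\begin{itemize}
\item $\om$ is {\it local} if $\om([\phi(f),\phi(f')])=0$ whenever the supports
of $f$ and $f'$ are causally disjoint;
\item $\om$ is {\it non-classical} if every non-empty open set supports some
$f,f'$ with $\om([\phi(f),\phi(f')])\neq0$.
\end{itemize}

By a {\it frame} we mean a chart $(U,x)$ in which $\partial_0$ is everywhere
timelike and future-directed. For $f\in\Coin(U)$ and $k\in\RR^d$ we put
\[
f_k(x)=f(x)\,e^{-ik\cdot x}.
\]
Here $k\cdot x=k_\mu x^\mu$, and $|k|$ will denote the Euclidean norm. The function
$k\mapsto\|\phi(f_k)\Om\|$ is polynomially bounded. We write $O(\lambda^{-\infty})$
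for a quantity which is $O(\lambda^{-N})$ for every $N$ as $\lambda\to\infty$.

A non-zero covector $\ell$ at $p$ lies outside the wave-front set
$\WF(\phi(\,\cdot\,)\Om)$ if $\|\phi(f_k)\Om\|=O(|k|^{-\infty})$ in a conic
neighbourhood of $\ell$, for some $f$ with $f(p)\ne0$.\footnote{This is the sign
convention of \cite{Hor}, which is opposite to that of \cite{FV}.} As for scalar
distributions, $\|\phi(f_k)\Om\|$ decays rapidly in every closed cone $\Gamma$
for which $\supp f\times\Gamma$ does not meet the wave-front set \cite{Hor,SVW}.
The {\it microlocal spectrum condition} is the requirement
\begin{equation}\label{musc}
\WF(\phi(\,\cdot\,)\Om)\subset
\{(p,\ell):\ \ell(\xi)\ge0\ \text{for all future timelike}\ \xi\in T_pM\}.
\end{equation}

Now take $r$ independent copies of the system, in the state $\om^{\otimes r}$, and let
\begin{equation}\label{Adef}
A=\phi(f^1_{k_1})\otimes\dots\otimes\phi(f^r_{k_r}),\qquad
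\nu=\sum_{j=1}^r (k_j)_0 .
\end{equation}
The operator $A$ drives the copies at total frequency $\nu$. Couple it to a
weight whose energy levels have spacing $\nu$, through the interaction
$s(A\otimes S+A^*\otimes S^*)$, where the unitary $S$ lowers the weight by one
step. To leading order in $s$, the weight falls with probability
$s^2\om^{\otimes r}(A^*A)$ and rises with probability $s^2\om^{\otimes r}(AA^*)$.
The work it does on the fields is therefore $s^2W$, where
\begin{equation}\label{work}
W=\nu\,\om^{\otimes r}([A^*,A])
=\nu\Big(\prod_{j=1}^r\|\phi(f^j_{k_j})\Om\|^2-\prod_{j=1}^r\|\phi(f^j_{k_j})^*\Om\|^2\Big).
\end{equation}

\begin{Definition}\label{D1}
The state $\om$ is {\bf passive of order $n$} in the frame $(U,x)$ if, for all
$r\le n$, all $f^1,\dots,f^r\in\Coin(U)$ and all $\epsilon,N>0$, there is a
constant $C$ such that
\begin{equation}\label{passive}
W\ge -C\nu^{-N}\qquad\text{whenever}\qquad \nu\ge 1+\epsilon\max_j|k_j| .
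\end{equation}
It is {\bf locally passive of order $n$} if this holds in every frame.
\end{Definition}
{\it Remarks.}\\[2pt]
(i) Suppose there is a time-evolution with generator $\delta$, and that
$\delta(A)=i\nu A$. Then $s^2W$ is the second-order term of the work
$\frac1i\om^{\otimes r}(V^*\delta(V))$ of \cite{PW}, for $V=e^{is(A+A^*)}$. So
\eqref{work} extends the usual notion of work.\\[4pt]
(ii) An error term in \eqref{passive} is to be expected, since a process of
finite duration has no sharp frequency. The frequencies of the individual copies
may have either sign; only their sum is required to be large and positive.

\begin{Theorem}\label{T1}
Let $\om$ be local and non-classical. The following are equivalent.
\begin{itemize}
\item[(a)] $\om$ obeys the microlocal spectrum condition.
\item[(b)] $\om$ is locally passive of every order.
\item[(c)] $\om$ is locally passive of order three.
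\end{itemize}
The implication (a)$\,\Rightarrow\,$(b) holds without the two hypotheses on $\om$.
\end{Theorem}

The proof of (c)$\,\Rightarrow\,$(a) rests on two lemmas, for which we fix some
notation. Let $p\in M$ and let $\xi$ be a future-directed unit timelike vector at
$p$. Choose coordinates $x=(x^0,\boldsymbol x)$ in which $\partial_0=\xi$ and $g$
is the Minkowski metric at $p$. Choose a causally convex neighbourhood $U$ of $p$
so small that the vectors $\partial_0$ and $\partial_0\pm\frac12\partial_i$ are
timelike on $U$, and that causal vectors obey $|\boldsymbol v|\le2|v^0|$ there. Then
\begin{equation}\label{cone}
|\boldsymbol x-\boldsymbol y|\le 2|x^0-y^0|\qquad\text{for causally related }x,y\in U.
\end{equation}
Fix a real $f\in\Coin(U)$ with $f(p)\ne0$. Since $\phi(f_k)^*=\phi(f_{-k})$, the functions
\[
b(k)=\|\phi(f_k)\Om\|^2,\qquad c(k)=b(k)-b(-k)
\]
describe absorption and net absorption, respectively. Set $\kappa=1/(8\sqrt d)$.

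\begin{Lemma}\label{L1}
If $\om$ is locally passive of order one, then
\begin{itemize}
\item[(a)] $c(k)=O(|k|^{-\infty})$ in the cone $|k_0|\le\kappa|k|$;
\item[(b)] the negative part of $k_0c(k)$ is $O(|k|^{-\infty})$ on $\RR^d$.
\end{itemize}
\end{Lemma}
{\it Proof.} If $|k_0|\le\kappa|k|$, then $|k_i|\ge4\kappa|k|$ for some spatial
index $i$. Hence, whenever $k_0\ge-\kappa|k|$, one of the vectors
$\zeta=\partial_0$ or $\zeta=\partial_0\pm\frac12\partial_i$ satisfies
$k(\zeta)\ge\kappa|k|$. Each such $\zeta$ becomes the time direction of a frame
after a linear change of coordinates, and this change preserves the form of
$f_k$. Passivity in these finitely many frames gives
$c(k)\ge-O(|k|^{-\infty})$ for $k_0\ge-\kappa|k|$. Both statements follow, because
$c$ is odd. \qed

The next lemma contains the only use of locality. It shows that a field which
absorbs appreciably at some arbitrarily high frequencies must do so on all
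sufficiently high scales.

\begin{Lemma}\label{L2}
Let $\om$ be local, and let $c$ have the properties stated in Lemma~\ref{L1}.
Suppose that $c$ is not $O(|k|^{-\infty})$ on $\RR^d$. Then there is a constant $L$
such that, for every sufficiently large $\mu$, some $k$ satisfies
\begin{equation}\label{nogap}
\mu^{9/10}\le|k|\le\mu^{11/10},\qquad k_0\ge\kappa|k|,\qquad c(k)\ge\mu^{-L}.
\end{equation}
\end{Lemma}
{\it Proof.} We have
\[
c(k)=\int dx\,dy\,e^{ik\cdot(x-y)}f(x)f(y)\,\om([\phi(x),\phi(y)]).
\]
Thus $c$ is the Fourier transform of a compactly supported distribution $u$ in the
variable $z=x-y$. By locality and \eqref{cone}, $u$ is supported in the cone
$\mathcal C=\{|\boldsymbol z|\le2|z^0|\}$.

There is an odd integer $m>0$ for which $\sigma(k)=k_0^mc(k)$ is not integrable.
Otherwise Lemma~\ref{L1}(a) would show that $|k|^mc(k)$ is integrable for all $m$.
Then $u$ would be a test function, and $c$ would decay rapidly, contrary to
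assumption. Let $\sigma_\pm$ be the positive and negative parts of $\sigma$. By
Lemma~\ref{L1}(b),
\begin{equation}\label{sig}
\int\sigma_-\,dk<\infty,\qquad \int\sigma_+\,dk=\infty .
\end{equation}

Choose $\psi\in\Coin(\RR^d\setminus\mathcal C)$ with $\int\psi=1$, and put
$\Psi(q)=\int\psi(z)e^{-iq\cdot z}dz$. Then $\Psi$ is a Schwartz function with
$\Psi(0)=1$. Now $\sigma$ is the Fourier transform of a derivative of $u$, and the
support of $\psi(\mu\,\cdot\,)$ does not meet $\mathcal C$. Therefore
\begin{equation}\label{sumrule}
\int\sigma(k)\,\mathrm{Re}\,\Psi(k/\mu)\,dk=0\qquad\text{for all }\mu>0 .
\end{equation}
We split this integral into three parts and let $\mu\to\infty$. On
$|k|<\mu^{9/10}$ we eventually have $\mathrm{Re}\,\Psi(k/\mu)\ge\frac12$, so this
part tends to $+\infty$ by \eqref{sig}. The part from $|k|>\mu^{11/10}$ tends to
zero, since $\sigma$ is polynomially bounded and $\Psi$ decays rapidly. By
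\eqref{sumrule}, the integral of $|\sigma|$ over the intervening shell must tend
to infinity.

The shell has volume $O(\mu^{11d/10})$, so for large $\mu$ it contains a point with
$|\sigma(k)|\ge\mu^{-2d}$. At this point $|c(k)|\ge\mu^{-L}$, with $L=2d+2m$. For
large $\mu$, Lemma~\ref{L1} then forces $|k_0|>\kappa|k|$ and $k_0c(k)>0$. Replacing
$k$ by $-k$ if necessary, we obtain \eqref{nogap}. \qed

\noindent{\it Proof of Theorem~\ref{T1}.} (a)$\,\Rightarrow\,$(b). If
$\nu\ge1+\epsilon\max_i|k_i|$, then for some $j$ we have
$(k_j)_0\ge\nu/r\ge\epsilon|k_j|/r$. The covector $-k_j$ therefore lies in a closed
cone which, apart from the origin, has negative time component. By \eqref{musc},
\[
\|\phi(f^j_{k_j})^*\Om\|=\|\phi((\overline{f^j})_{-k_j})\Om\|=O(\nu^{-\infty}).
\]
The other factors in the second product in \eqref{work} are polynomially bounded
in $\nu$, and the first product is non-negative. This proves \eqref{passive}. The
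implication (b)$\,\Rightarrow\,$(c) is trivial.

\medskip\noindent
(c)$\,\Rightarrow\,$(a). With the notation above, we shall prove that for every
$\epsilon>0$
\begin{equation}\label{goal}
b(-k)=O(|k|^{-\infty})\qquad\text{in the cone }k_0\ge\epsilon|k| .
\end{equation}
This excludes from the wave-front set all covectors $\ell$ at $p$ with
$\ell(\xi)<0$. As $p$ and $\xi$ are arbitrary, \eqref{musc} will follow.

\medskip\noindent
{\it Case 1: $c(k)=O(|k|^{-\infty})$ on $\RR^d$.} Since $\om$ is non-classical, there are real
$u_1,u_2\in\Coin(U)$ with $\om([\phi(u_1),\phi(u_2)])\ne0$. For one choice of sign,
$B=\phi(u_1\pm iu_2)$ then satisfies
\[
b_0:=\|B\Om\|^2<a_0:=\|B^*\Om\|^2 .
\]
Passivity, applied to $A=\phi(f_k)\otimes B$ with $(k_1,k_2)=(k,0)$, gives
$b(k)b_0\ge b(-k)a_0-O(|k|^{-\infty})$ for $k_0\ge\epsilon|k|$. Hence
\[
(a_0-b_0)\,b(-k)\le b_0\,c(k)+O(|k|^{-\infty}),
\]
which proves \eqref{goal}.

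\medskip\noindent
{\it Case 2: $c$ does not decay rapidly.} Put $\mu_j=\exp((3/2)^j)$. For large
$j$, let $k^{(j)}$ be a covector provided by Lemma~\ref{L2} with $\mu=\mu_j$. Since
$\frac32\cdot\frac9{10}>\frac{11}{10}$, we have $|k^{(j+1)}|/|k^{(j)}|\to\infty$.
Consider the Boltzmann factors
\[
r_j=b(-k^{(j)})/b(k^{(j)}) .
\]
We have $b(k^{(j)})\ge c(k^{(j)})\ge\mu_j^{-L}$, and $b$ is polynomially bounded.
So for some $L'$ and all large $j$,
\begin{equation}\label{seed}
0\le r_j\le1-\mu_j^{-L'} .
\end{equation}
Now drive three copies with the covectors $k^{(j+1)},-k^{(j)},-k^{(j)}$. For large
$j$ the total frequency exceeds $\frac\kappa2|k^{(j+1)}|$, so passivity gives
\[
b(k^{(j+1)})\,b(-k^{(j)})^2\ \ge\ b(-k^{(j+1)})\,b(k^{(j)})^2-O(\mu_j^{-\infty}).
\]
Dividing by $b(k^{(j+1)})\,b(k^{(j)})^2\ge\mu_j^{-4L}$, we find
\begin{equation}\label{rec}
r_{j+1}\le r_j^2+e_j,\qquad 0<e_j=O(\mu_j^{-\infty}).
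\end{equation}

We claim that $r_j=O(\mu_j^{-\infty})$. By \eqref{seed},
$e_j\le\frac14(1-r_j)$ for all large $j$. For such $j$, if $r_j\ge\frac12$, then
\[
1-r_{j+1}\ge(1-r_j)(1+r_j)-e_j\ge\tfrac54(1-r_j).
\]
This cannot continue indefinitely. On the other hand, $r_j<\frac12$ implies
$r_{j+1}<\frac12$. Thus $r_j<\frac12$ for all large $j$, and
\[
\theta_j=-\log(2r_j)/\log\mu_j\in(0,\infty].
\]
Inequality \eqref{rec} gives $2r_{j+1}\le\max\{(2r_j)^2,4e_j\}$. Since
$\log\mu_{j+1}=\frac32\log\mu_j$, it follows for each $N$ that
\[
\theta_{j+1}\ge\min\{\tfrac43\theta_j,\,N\}\qquad\text{for all sufficiently large }j.
\]
Hence $\theta_j\to\infty$, which is the claim.

Finally, let $k$ be large, with $k_0\ge\epsilon|k|$, and choose $j$ so that
$\mu_{j+1}\le|k|<\mu_{j+2}$. Then $|k^{(j)}|=o(|k|)$ and $|k|\le\mu_j^{9/4}$.
Passivity for two copies, driven with $k$ and $-k^{(j)}$, yields
\[
b(-k)\le r_j\,b(k)+O(|k|^{-\infty})
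\]
after division by $b(k^{(j)})\ge|k|^{-L}$. As $r_j=O(|k|^{-\infty})$ and $b$ is
polynomially bounded, \eqref{goal} follows. \qed

We note that some assumption of non-classicality is necessary. Classical white
noise has $W=0$ for all processes, but it is singular in every direction.

\section{The role of quantum weak energy inequalities}\label{S3}

\subsection{The stress-energy tensor}

To draw conclusions from a QWEI we must say in what sense the energy density
governs the dynamics. On a general spacetime, the natural statement is that the
stress-energy tensor generates the response to a change of metric
\cite{BFV,HW}. Let $\phi_{g+h}(f)$ denote the field on the spacetime with metric
$g+h$ which agrees with $\phi$ in the past of the compactly supported
perturbation $h$. Its derivatives at $h=0$, in directions $h_1,\dots,h_n$, are the
{\it retarded products} $R(f;h_1,\dots,h_n)$. We shall need only these
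derivatives, and take them as given.

Accordingly, we assume that there is a subspace $\DD\subset\HH$ containing $\Om$,
on which act symmetric operators $T(h)=\int T^{ab}h_{ab}\,d\mathrm{vol}$, for real
$h$, and operators $R(f;h_1,\dots,h_n)$, all leaving $\DD$ invariant. The latter
are multilinear, are symmetric in the $h_i$, and reduce to the scalar field
$\phi(f)$ for $n=0$. They obey the following relations on $\DD$.
\begin{itemize}
\item[(R1)] $R(f;h_1,\dots,h_n)=0$ if some $\supp h_i$ does not meet $J^-(\supp f)$.
\item[(R2)] If $\supp h$ does not meet the causal future of the supports of
$f,h_1,\dots,h_n$, then
\[
R(f;h_1,\dots,h_n,h)=\tfrac i2\,[T(h),R(f;h_1,\dots,h_n)].
\]
\item[(R3)] For every compactly supported vector field $X$,
\[
R(f;h_1,\dots,h_n,\LL_Xg)+R(\LL_Xf;h_1,\dots,h_n)
+\sum_{i=1}^nR(f;h_1,\dots,\LL_Xh_i,\dots,h_n)=0 .
\]
\end{itemize}
The first two relations express causality. The third is the Ward identity obtained
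by differentiating general covariance.

The remaining assumptions refer to a {\it Gaussian frame} $(U,x)$, in which
$t=x^0$ and
\[
g=dt^2-\gamma_{ij}(t,\boldsymbol x)\,dx^idx^j .
\]
For $y\in U$, a small length $\delta>0$ and a test function $F$ on $\RR^d$, write
$F^{y,\delta}(x)=F((x-y)/\delta)$. Tensors are rescaled in the same way, component
by component. For real $w\in\Coin(\RR^d)$ let
\[
K_w=T\big((w^2)^{y,\delta}\,dt\otimes dt\big)=\int (w^2)^{y,\delta}\,T_{00}\,d\mathrm{vol}.
\]
This is the energy density integrated over a region of size $\delta$. It is
dimensionless, and we suppress its dependence on $y$ and $\delta$. The estimates
below are required for all sufficiently small $\delta$, uniformly for $y$ in
compact subsets of $U$.

\begin{Definition}\label{D2}
Consider a Gaussian frame.
\begin{itemize}
\item[(a)] The theory obeys a {\bf QWEI} in this frame if, for each $w$ and each
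$\epsilon>0$, there is a constant $C$ with
\begin{equation}\label{qwei}
\ip{\Psi}{K_w\Psi}\ge-C\delta^{-\epsilon}\|\Psi\|^2\qquad\text{for all }\Psi\in\DD .
\end{equation}
\item[(b)] The state $\om$ obeys {\bf canonical power counting} in this frame if
there are numbers $D$ and $N_0,N_1,\dots$ such that, for all $n,m$ and all
$w_1,\dots,w_m$,
\begin{equation}\label{power}
\|R(F^{y,\delta};H_1^{y,\delta},\dots,H_n^{y,\delta})\,K_{w_1}\cdots K_{w_m}\Om\|
\le C\delta^{-D}\|F\|_{C^{N_n}}
\end{equation}
for all $F$ supported in the unit ball. The constant $C$ may depend on $n$, $m$ and
the $w_j$, and is uniform for the $H_i$ in bounded subsets of $\Coin$.
\end{itemize}
\end{Definition}
{\it Remarks.}\\[2pt]
(i) With $\epsilon=0$, \eqref{qwei} bounds the averaged energy density below by
$-C/\delta^d$, which is the scaling found by Ford and Roman \cite{FR}. Only
averages over spacetime regions are involved, so this asks for less than a
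worldline QWEI with the same scaling.\\[4pt]
(ii) The independence of $D$ from $n$ and $m$ says that the stress-energy tensor
has dimension $d$. Logarithmic corrections are allowed, and $\phi$ may have any
finite dimension. The independence of $N_n$ from $m$ says that acting with smeared
energy densities does not raise the order of the field as a distribution.\\[4pt]
(iii) Neither (R1)--(R3) nor \eqref{power} distinguishes positive from negative
frequencies. They are preserved if all operators are conjugated by an antiunitary
and the sign of $T$ is reversed. The only source of such a distinction is
\eqref{qwei}.

\subsection{From energy inequalities to the microlocal spectrum condition}

\begin{Theorem}\label{T2}
Assume (R1)--(R3). Suppose that every future-directed unit timelike vector is the
value of $\partial_t$ at a point of some Gaussian frame in which the theory obeys
a QWEI and $\om$ obeys canonical power counting. Then $\om$ obeys the microlocal
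spectrum condition, and is locally passive of every order.
\end{Theorem}

The idea is that a wave packet of negative frequency $q_0$ would lower the local
energy by $|q_0|$, which the QWEI forbids. We first show that $K_w$ generates
time-translations up to terms of two kinds: those which differentiate the
envelope, and those which are small in $\delta$.

Fix a Gaussian frame about a point $p$. After a linear change of the spatial
coordinates and shrinking $U$, we may assume that $U$ is causally convex and that
\eqref{cone} holds. Put $z=(x-y)/\delta$ and $F_q(z)=F(z)e^{-iq\cdot z}$, and
abbreviate
\[
R_q(F;H_1,\dots,H_n)=R\big((F_q)^{y,\delta};H_1^{y,\delta},\dots,H_n^{y,\delta}\big).
\]

\begin{Lemma}\label{L3}
For each $\rho\ge1$ there are a real test function $w$ and tensors
$G=G(y,\delta)$, forming a bounded subset of $\Coin$, with the following property.
If $F,H_1,\dots,H_n$ are supported in $|z|<\rho$ and $\delta$ is small, then
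$R_q=R_q(F;H_1,\dots,H_n)$ satisfies
\begin{align}
(K_w-q_0)R_q={}&R_qK_w+iR_q(\partial_0F;H_1,\dots,H_n)
+i\sum_{j=1}^nR_q(F;H_1,\dots,\partial_0H_j,\dots,H_n)\nonumber\\
&+i\delta\,R_q(F;H_1,\dots,H_n,G).\label{ward}
\end{align}
\end{Lemma}
{\it Proof.} Choose a real $u\in\Coin((-\rho-1,-\rho))$ with $\int u^2=1$, and let
$\vartheta(z^0)=\int_{-\infty}^{z^0}u^2$. Choose a real $v\in\Coin(\RR^d)$ equal to
$1$ near the ball $|z|\le6\rho+3$. Set $w(z)=u(z^0)v(z)$ and
\[
X=(\vartheta v^2)^{y,\delta}\,\partial_t .
\]
Since $g(\partial_t,\cdot\,)=dt$, we have
\[
\LL_Xg=\frac2\delta\,(w^2)^{y,\delta}\,dt\otimes dt+G^{y,\delta}+h',\qquad
G(z)=\vartheta(z^0)v(z)^2\,(\partial_tg)(y+\delta z),
\]
where $h'$ collects the terms containing a derivative of $v$. The tensors $G$
form a bounded subset of $\Coin$.

The support of $h'$ lies in $z^0\ge-\rho-1$ and outside the ball $|z|\le6\rho+3$.
By \eqref{cone} it does not meet the causal past of the ball $|z|\le\rho$, so $h'$
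contributes nothing to (R3), by (R1). The first term in $\LL_Xg$ is supported in
$z^0<-\rho$, so by (R2) it contributes $\frac i\delta[K_w,R_q]$. On the ball
$|z|<\rho$ we have $X=\partial_t=\delta^{-1}\partial/\partial z^0$. Multiplying (R3)
by $-i\delta$ and using $\partial_0F_q=(\partial_0F)_q-iq_0F_q$, we obtain
\eqref{ward}. \qed

\noindent{\it Proof of Theorem~\ref{T2}.} Fix $\epsilon>0$ and a positive integer
$J$. Let $N=\max\{1,N_0,\dots,N_J\}$ and $\eta=1/N$. We consider covectors $q$ with
\[
|q|=\delta^{-\eta},\qquad q_0\le-\epsilon|q| .
\]
Apply \eqref{qwei} with exponent $\eta/2$. For each $w$ and all small $\delta$, it
gives $\ip{\Psi}{(K_w-q_0)\Psi}\ge\frac\epsilon2|q|\,\|\Psi\|^2$ on $\DD$, and hence
\begin{equation}\label{invert}
\|\Psi\|\le\frac{2}{\epsilon|q|}\,\|(K_w-q_0)\Psi\|,\qquad\Psi\in\DD .
\end{equation}

We claim that for every integer $s\ge0$, every $n\le J$ and every vector
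$\Phi=K_{w_1}\cdots K_{w_m}\Om$,
\begin{equation}\label{ind}
\|R_q(F;H_1,\dots,H_n)\Phi\|\le C\delta^{-D}\big(|q|^{N-s}+\delta^{J-n}|q|^N\big)
\end{equation}
for small $\delta$. Here $F$ is supported in the unit ball, and $C$ is uniform in
$q$, for $y$ in compact sets, and for $F$ and the $H_i$ in bounded sets.

For $s=0$, and also for $n=J$ and any $s$, this follows from \eqref{power}. Suppose
it holds for some $s$ and all $n\le J$, and let $n<J$. Apply \eqref{invert} to
$\Psi=R_q\Phi$, with $w$ as in Lemma~\ref{L3}, and use \eqref{ward}. The terms in
the first line of \eqref{ward} are covered by the induction hypothesis for $n$; in
the first of them $\Phi$ is replaced by $K_w\Phi$. The last term is covered by the
hypothesis for $n+1$, and carries an additional factor $\delta$. Thus
\[
\|R_q\Phi\|\le C'|q|^{-1}\delta^{-D}\big(|q|^{N-s}+\delta^{J-n}|q|^N\big),
\]
which implies \eqref{ind} for $s+1$.

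Now take $n=m=0$ and $s=NJ$. Since $|q|^N=\delta^{-1}$, we obtain
\begin{equation}\label{packet}
\|\phi((F_q)^{y,\delta})\Om\|\le C\delta^{J-D-1}.
\end{equation}
It remains to pass to a fixed envelope $f\in\Coin(U)$. Given a large $k$ with
$k_0\le-\epsilon|k|$, define $\delta$ by $|k|=\delta^{-1-\eta}$ and put $q=\delta k$.
Let $\chi$ be a test function supported in the unit ball with $\int\chi=1$, and let
$F(z)=f(y+\delta z)\chi(z)$. These functions form a bounded set as $y$ and $\delta$
vary, and
\[
f_k=\delta^{-d}\int dy\,e^{-ik\cdot y}\,(F_q)^{y,\delta}.
\]
The integration extends over a fixed compact subset of $U$. By \eqref{packet},
and since $\eta\le1$,
\[
\|\phi(f_k)\Om\|\le C\delta^{J-D-1-d}\le C|k|^{-(J-D-1-d)/2}
\]
whenever $J>D+1+d$. As $J$ and $\epsilon$ are arbitrary, the wave-front set
contains no covector $\ell$ at $p$ with $\ell(\partial_t)<0$. Varying $p$ and the
frame gives \eqref{musc}. Local passivity follows from Theorem~\ref{T1}. \qed

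\subsection{Energy inequalities as a bound on work}

Local passivity concerns weak processes. If processes of arbitrary strength are
admitted, one arrives at a second form of the second law, and this one is
equivalent to a QWEI.

Let $K$ be a self-adjoint realization of an averaged energy density, affiliated
with a local von Neumann algebra $\MM$. We assume that $\MM$ is a $\sigma$-finite
factor of type~III, as is typical in quantum field theory (see \cite{Ver} for the
scalar field). In such a factor there are no minimal projections, and any two
non-zero projections are equivalent. Let $\Om\in D(|K|^{1/2})$ be a unit vector.
A unitary $V\in\MM$ preserving this domain extracts the work
$\ip{\Om}{K\Om}-\ip{V\Om}{KV\Om}$, as measured by $K$ and read in the sense of
quadratic forms.

\begin{Proposition}\label{P1}
With the supremum taken over all such $V$,
\[
\sup_V\big(\ip{\Om}{K\Om}-\ip{V\Om}{KV\Om}\big)=\ip{\Om}{K\Om}-\inf\mathrm{sp}\,K .
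\]
In particular, $K$ is bounded below if and only if the work extractable from one
such state is bounded.
\end{Proposition}
{\it Proof.} The inequality ``$\le$'' is obvious. For the converse, let $I$ be a
bounded interval whose spectral projection $E$ is non-zero. Choose a projection
$E'\in\MM$ with $E'\le E$ and $0\ne E'\ne E$. For large $j$ we have
$I\subset[-j,j]$; let $P$ be the spectral projection of $[-j,j]$.

The projection $P$ dominates infinitely many mutually orthogonal non-zero
projections in $\MM$. Hence there is a projection $Q\le P$ with $0\neq Q\neq P$ and
$\|(P-Q)\Om\|\le j^{-2}$. Since $Q\sim E'$ and $P-Q\sim P-E'$, there is a unitary
$V\in\MM$ which equals the identity on the range of $1-P$ and satisfies
$VQV^*=E'$. It preserves $D(|K|^{1/2})$, and
\[
\ip{V\Om}{KV\Om}\le(\sup I)\,\|Q\Om\|^2+\frac3j+\ip{(1-P)\Om}{K(1-P)\Om}.
\]
The right-hand side tends to $\sup I$ as $j\to\infty$. The assertion follows on
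varying $I$. \qed

\section{The free scalar field on a general background}\label{S4}

Let $\phi$ now obey the Klein--Gordon equation, with arbitrary mass and curvature
coupling, and the canonical commutation relations. We consider states whose
two-point function is a distribution; they need not be quasifree. All such states
are local and non-classical. The wave-front set of $\phi(\,\cdot\,)\Om$ consists of
null covectors, by the field equation. The state is Hadamard if and only if they
are all future-directed \cite{Rad,SVW}, that is, if and only if \eqref{musc} holds.

\begin{Corollary}\label{C1}
For a state $\om$ of the Klein--Gordon field on a globally hyperbolic spacetime,
the following are equivalent.
\begin{itemize}
\item[(a)] $\om$ is Hadamard.
\item[(b)] $\om$ is locally passive of every order.
\item[(c)] Every point lies in at least one frame in which $\om$ is passive of order three.
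\end{itemize}
\end{Corollary}
{\it Proof.} Only (c)$\,\Rightarrow\,$(a) needs comment. Given a frame about $p$,
a linear change of coordinates which merely rescales $\partial_0$ brings $g$ to
Minkowski form at $p$, and preserves passivity. In the proof of Theorem~\ref{T1},
other frames were used only in Lemma~\ref{L1}, to control $c(k)$ in the cone
$|k_0|\le\kappa|k|$. If $U$ is small, this cone contains no covector which is null
at a point of $U$. Since the commutator solves the Klein--Gordon equation, $c$
decays rapidly there without any appeal to passivity. Thus \eqref{goal} holds, and
the wave-front set at $p$ contains no covector with $\ell_0<0$. Being null, its
elements are future-directed. \qed

The number of copies cannot be reduced, even if all frames are used.

\begin{Proposition}\label{P2}
On every globally hyperbolic spacetime, the Klein--Gordon field has a quasifree
state which is locally passive of order two but is not Hadamard.
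\end{Proposition}
{\it Proof.} Let $\lambda_2$ be the two-point function of a Hadamard state
$\lambda$; such states exist by \cite{FNW}. Put
\[
\om_2(f,f')=2\lambda_2(f,f')+\lambda_2(f',f).
\]
This is a bisolution of positive type with the same antisymmetric part as
$\lambda_2$, so it defines a quasifree state $\om$. For a test function $f$, write
$b=\lambda_2(\bar f,f)$ and $a=\lambda_2(f,\bar f)$. The corresponding quantities
for $\om$ are $2b+a$ and $2a+b$. Now
\begin{align*}
(2b+a)-(2a+b)&=b-a,\\
(2b_1+a_1)(2b_2+a_2)-(2a_1+b_1)(2a_2+b_2)&=3(b_1b_2-a_1a_2).
\end{align*}
So the work done on one or two copies of $\om$ is a positive multiple of that done
on $\lambda$, and $\om$ is locally passive of order two by Theorem~\ref{T1}.

The wave-front set of $\phi(\,\cdot\,)\Om$ for $\om$ contains both that for
$\lambda$ and its reflection under $\ell\mapsto-\ell$. It is non-empty, because
the commutator is singular. Hence $\om$ is not Hadamard. \qed

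For minimal coupling, Hadamard states obey QWEIs on every globally hyperbolic
spacetime \cite{Few}. By Corollary~\ref{C1}, the same is therefore true of the
states which are locally passive of order three. For positive curvature coupling,
the Hadamard states of \cite{FO} are locally passive of every order but violate
every QWEI. The converse of Theorem~\ref{T2} is thus false.

We finish by indicating why the assumptions of Sec.~\ref{S3} hold for the minimally
coupled field in four dimensions, in a quasifree Hadamard state. This paragraph is
an outline only, and none of our proofs depends on it. If $P_g$ is the
density-valued Klein--Gordon operator and $G^{\rm adv}_g$ its advanced Green
operator, then
\[
\phi_{g+h}(f)=\phi\big(f-(P_{g+h}-P_g)\,G^{\rm adv}_{g+h}f\big).
\]
Relations (R1) and (R3) are properties of the classical retarded solution, and (R2)
is the relation between $T$ and the relative Cauchy evolution found in \cite{BFV}.
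In the variable $z$, the metric and the mass depend smoothly on $\delta$ down to
$\delta=0$. Each retarded product is therefore the field smeared with a test
function which depends on $F$ with a finite loss of derivatives, uniformly in
$\delta$. The rescaled two-point function
$\delta^2\om_2(y+\delta z,y+\delta z')$ converges to that of the massless Minkowski
vacuum. Wick's theorem then gives \eqref{power}, and the bound of \cite{Few} gives
\eqref{qwei}.

\section{Conclusion}

We have seen that passivity has a counterpart on spacetimes without
time-symmetry, and that the three stability conditions of \cite{FV} remain
connected there. Under the hypotheses stated in the respective sections, they form
a chain:
\begin{align*}
\text{bounded work}\ \Longleftrightarrow\ \text{QWEI}\ &\Longrightarrow\
\text{microlocal spectrum condition}\\
&\Longleftrightarrow\ \text{local passivity of three copies}.
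\end{align*}
Here the first equivalence holds for each averaged energy density separately,
while the middle implication also requires the bounds to scale as in
\eqref{qwei}. That implication cannot be reversed.

The last equivalence is independent of the dynamics, and so applies equally to
interacting and to free fields. It shows that the microlocal spectrum condition is
the form which the second law of thermodynamics takes at short distances.

The main question left open is the status of QWEIs themselves. They are known for
some interacting theories in two dimensions \cite{FH,BCF}, but not for interacting
theories in four. Proposition~\ref{P1} turns this into a question about the
largest amount of work which can be drawn from a single state by local means.

\end{document}
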